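\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\TT{{\mathbb T}}
\def\O{{\mathcal O}}
\def\XX{{\mathcal X}}
\def\f{\mathfrak{f}}
\def\Pic{\operatorname{Pic}}
\def\Num{\operatorname{Num}}
\def\Aut{\operatorname{Aut}}
\def\Div{\operatorname{Div}}
\def\Spec{\operatorname{Spec}}

\begin{document}

\title{Classes of rational curves on arbitrary Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The class of a rational curve on an Enriques surface is a norm from the $K3$ cover. We prove that on every Enriques surface without $(-2)$-curves all very ample norms are classes of irreducible rational curves, with finitely many exceptions up to automorphisms. On every Enriques surface the same holds, with finitely many exceptions, in each closed subcone of the ample cone. We also list the linear systems containing rational curves on a very general Enriques surface, and show that the formula of Galati and Knutsen for Seshadri constants holds on a Zariski-open subset of the moduli space.
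\end{abstract}

\maketitle

\section{Introduction}

Every complex Enriques surface contains rational curves\footnote{A \emph{rational curve} is always reduced and irreducible, possibly singular. \emph{General} means outside a proper Zariski-closed subset of the moduli space, and \emph{very general} outside countably many.}, even of arbitrarily large self-intersection \cite{Bal}. Much less is known about their classes. Galati and Knutsen proved that on a very general Enriques surface these are numerically $2$-divisible \cite[Thm.~1.1]{GK}, and asked which $2$-divisible linear systems contain rational curves \cite[Question~1.2]{GK}. Recall Cossec's invariant $\phi(L)$, the least degree of $L$ on a nonzero effective divisor of square zero. Pesatori \cite{Pe2} found rational curves with $\phi=2$ and any arithmetic genus $\equiv 1 \pmod 4$ on the very general surface, and further ones on special surfaces \cite{Pe1}.

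In this paper we treat the problem on an arbitrary Enriques surface $S$. Let $\pi:X\to S$ be the $K3$ cover. We call $L\in\Pic S$ a \emph{norm} if it lies in $\pi_*\Pic X$. The norms form a group containing $2\Pic S$, and equal to $2\Pic S$ if $X$ has Picard number $10$. We call $S$ \emph{unnodal} if it contains no $(-2)$-curve. Our main result says that being a norm is the right substitute for $2$-divisibility, and that it is essentially the only constraint.

\begin{thm}\label{main1}
Let $S$ be any Enriques surface and $L$ an effective line bundle on $S$.
\begin{itemize}
\item[(i)] If $|L|$ contains a rational curve, then $L$ is a norm.
\item[(ii)] If $S$ is unnodal, there is a constant $c(S)$ with the following property. Assume that $L^2\geq c(S)$, and that $\phi(L)\geq3$ or $L\in2\Pic S$. Then $|L|$ contains a rational curve if and only if $L$ is a norm.
\item[(iii)] Let $\mathcal K\subset\Num(S)_\RR$ be a closed cone whose nonzero elements are ample. Then $|L|$ contains a rational curve for all but finitely many norms $L$ with class in $\mathcal K$.
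\end{itemize}
\end{thm}

On an unnodal surface $\phi(L)\geq3$ means that $L$ is very ample \cite{Kn1}, and the line bundles with $0<L^2<c(S)$ form finitely many orbits under $\Aut S$. Part (ii) is sharp in two respects: it fails with $\phi(L)\geq2$ in place of $\phi(L)\geq 3$, and $c(S)$ cannot be chosen independently of $S$ (Remark \ref{rem:sharp}).

Part (i) is elementary. It comes from the splitting of rational curves in $X$, used for nodal curves in \cite[Prop.~1]{CDGK}. It leads to a description of all surfaces satisfying the conclusion of \cite[Thm.~1.1]{GK}, and the remaining surfaces turn out to be Zariski-dense in moduli (Corollary \ref{cor:div}). The substance of the theorem is the existence of the curves.

On a very general surface we can remove the exceptions, and thus answer the question of Galati and Knutsen.

\begin{thm}\label{main2}
Let $S$ be a very general Enriques surface. Then $|L|$ contains a rational curve if and only if $L\sim2D$, where $D$ is effective and either $D^2>0$, or $D^2=0$ and $D$ is primitive in $\Num S$. In particular, no system $|2D+K_S|$ contains one.
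\end{thm}

The curves are constructed on $X$, by two methods. The first is to specialize $X$ to a surface with larger Picard group and to deform back a chain of rational curves. This idea goes back to Mori and Mukai \cite{MM}. It was developed, together with reduction modulo $p$, in \cite{BHT,LL,CGL1}, and was applied to Enriques surfaces in \cite{Pe2}. Rational curves in prescribed classes on general $K3$ surfaces of Picard number two are found in \cite{CGL2}, and \cite[Thm.~C]{CGL1} passes, for primitive ample classes, from the general surface with a given Picard lattice to every such surface. Our specializations come from the theorem on Picard jumps of \cite{SSTT,Ta}. They may be uniruled, so we keep the singularities of our chains small compared with $p$. We also order each chain so that none of its nodes can survive the deformation. This is done in \S\ref{sec:chains} and \S\ref{ss:int}. Classes with bounded $\phi$ require a second method, given in \S\ref{ss:ell}: we find sections of base changes of an elliptic pencil by a Noether--Lefschetz argument. Theorems \ref{main1} and \ref{main2} are deduced in \S\ref{sec:RC}.

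Our constant $c(S)$ is not effective, and we do not reach the walls of the ample cone defined by $(-2)$-curves. We therefore leave open:

\begin{question}
On an Enriques surface with $(-2)$-curves, does every very ample norm of sufficiently large square contain a rational curve in its linear system?
\end{question}

Finally, let $\varepsilon(H)=\inf_{x\in C}(C\cdot H)/\operatorname{mult}_xC$ be the global Seshadri constant of $H$. In \cite[Thm.~1.3]{GK} the $2$-divisibility of rational curves is used to prove that $\varepsilon=\phi$ on a very general Enriques surface. Although $2$-divisibility fails on a dense set, we show in \S\ref{sec:ses} that its consequence does not.

\begin{thm}\label{main3}
There is a nonempty Zariski-open subset of the moduli space of Enriques surfaces on which $\varepsilon(H)=\phi(H)$ for all big and nef $H$ simultaneously.
\end{thm}

\section{Background results}\label{sec:back}

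\subsection{$K3$ surfaces}
All $K3$ surfaces are projective, and $\rho$ is the geometric Picard number. We will use the following results.
\begin{itemize}
\item[(K1)] Over an algebraically closed field, every nonzero effective divisor on a $K3$ surface is linearly equivalent to a sum of rational curves \cite[Thm.~1.1]{LL}. A complex $K3$ surface contains infinitely many rational curves \cite[Thm.~A]{CGL1}.
\item[(K2)] A $K3$ surface over a number field has infinitely many smooth reductions with strictly larger $\rho$ (\cite[Thm.~1.1]{Ta}, extending \cite{SSTT}).
\item[(K3)] A uniruled $K3$ surface has $\rho=22$ \cite[\S2]{Sh}. If $\rho=22$, the characteristic $p$ is positive and the discriminant group of the Picard lattice is killed by $p$ (\cite{Ar}, \cite[\S17.2]{Hu}).
\item[(K4)] The automorphism group of a complex $K3$ surface is finitely generated, and has finitely many orbits on the classes of irreducible curves of any given square \cite{St}.
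\end{itemize}

\subsection{Enriques surfaces}\label{ss:enr}
We denote by $\iota$ the involution of $\pi:X\to S$. One has $\pi_*\pi^*D=2D$ and $\pi^*\pi_*M=M+\iota M$.

\begin{lemma}\label{lem:norm}
The system $|L|$ contains a rational curve if and only if $L=\pi_*M$ for some $M\in\Pic X$ such that $|M|$ contains a rational curve.
\end{lemma}

\begin{proof}
The normalization map of a rational curve $C\subset S$ lifts to $X$, and the image $\Gamma$ of the lift satisfies $\pi_*\Gamma=C$. Conversely, a rational curve $\Gamma\subset X$ is not $\iota$-invariant, since every automorphism of $\PP^1$ has a fixed point. Hence $\pi|_\Gamma$ is birational onto its image.
\end{proof}

Let $S$ be unnodal. We recall from \cite{CD} that effective classes are nef, and ample if their square is positive. Every primitive effective class of square zero is a half-fiber $E$ of an elliptic pencil $|2E|$ with irreducible fibers, and $E$ is smooth or has one node. The class $F=\pi^*E$ defines an elliptic pencil on $X$. Its fibers are irreducible, except for at most two fibers $\Theta+\iota\Theta$ of type $I_2$, lying over the singular half-fibers. Since $e(X)=24$, the pencil $|F|$ has at least $12$ singular fibers and contains a rational curve.

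\begin{lemma}\label{lem:seq}
Let $S$ be unnodal and let $L_n$, $n\geq1$, be effective line bundles with $L_n^2\to\infty$. After passing to a subsequence and applying automorphisms of $S$ to its terms, we have
\[ L_n\sim L_0+4(a_{1,n}E_1+\cdots+a_{s,n}E_s), \]
where $L_0\in\Pic S$, $s\geq1$, the $E_i$ are numerically distinct half-fibers, and the integers $a_{i,n}$ tend to $\infty$ for each $i$.
\end{lemma}

\begin{proof}
By \cite{Kn2} (see \cite[Prop.~2.1]{GK}), an effective class of positive square is numerically a nonnegative integral combination of half-fibers $E_1,\ldots,E_{10}$ with $E_i\cdot E_j=1$ for $i\neq j$ and of the half-fiber $\frac13(E_1+\cdots+E_{10})-E_9-E_{10}$. Such sequences span sublattices of finite index with a fixed Gram matrix, so they form finitely many orbits under $O(\Num S)$. As $S$ is unnodal, the image of $\Aut S$ has finite index in this group \cite{Do}. We may thus assume that the eleven half-fibers do not depend on $n$. On a subsequence, the torsion term is constant, and each coefficient is either constant, or constant modulo $4$ and tending to $\infty$.
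\end{proof}

The following surfaces serve both in the proof of Theorem \ref{main2} and as counterexamples.

\begin{example}\label{ex:SD}
Let $U$ be the hyperbolic plane and $\EE=U\oplus E_8(-1)\simeq\Num S$. One may write
\[ H^2(X,\ZZ)=\EE\oplus\EE\oplus U,\qquad \iota(x,y,u)=(y,x,-u),\qquad \pi^*x=(x,x,0). \]
Every anti-invariant period that is not orthogonal to an anti-invariant $(-2)$-vector comes from an Enriques surface \cite[VIII.19--21]{BHPV}.

Take $D\in\EE$ with $D^2=2n\geq0$, primitive if $n=0$, and a primitive $u\in U$ with $u^2=-2n-2$. Set $R=(D,0,u)$ and $v=R-\iota R=(D,-D,2u)$. Then
\[ R^2=-2,\qquad R+\iota R=\pi^*D,\qquad R\cdot\iota R=2n+2,\qquad v^2=-4(n+2). \]
Either $v$ is primitive, or $D\in2\EE$, $n\geq4$ and $v/2$ is primitive. So $\QQ v$ contains no $(-2)$-vector. A very general period orthogonal to $v$ therefore gives an Enriques surface $S_D$ with $\Pic X=\pi^*\EE\oplus\ZZ R$ as a group. We choose the sign of the marking so that $D$, and hence $R$, is effective.

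If $\Gamma\in\pi^*\EE+kR$ and $C=\pi_*\Gamma$, then $2\Gamma=\pi^*C+kv$. Thus
\begin{equation}\label{eq:SD}
C\equiv kD \pmod{2\EE},\qquad C^2=2\Gamma^2+2k^2(n+2).
\end{equation}
Let $\Gamma$ be an irreducible curve. If $k\neq0$, then $C^2\geq2n$. If $k=0$, then $4$ divides $\Gamma^2$, so $C^2\geq0$. It follows that $S_D$ is unnodal.

If $n>0$, then $R$ is a smooth rational curve. Indeed, it has a component $\Gamma$ with $k\neq0$, and $D\equiv C+Z$ with $Z=\pi_*(R-\Gamma)$ effective. Since $C$ is ample, $Z^2\geq0$ and $C^2\geq D^2$, we get $Z=0$.
\end{example}

\section{Smoothing chains of rational curves}\label{sec:chains}

Let $\XX\to B$ be a smooth projective family of $K3$ surfaces over an integral noetherian scheme. Let $X$ be the geometric generic fiber, and $X_0$ another geometric fiber, over a field $\Bbbk$ of characteristic $p\geq0$. Neither Picard groups nor the existence of a rational curve in a linear system are affected by extensions of algebraically closed fields. So we may, and in this section do, replace $B$ by $\Spec A$, where $A$ is a complete discrete valuation ring with residue field $\Bbbk$. Specialization embeds $\Lambda=\Pic X$ in $\Pic X_0$. The aim of this section is the following criterion.

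\begin{prop}\label{prop:chain}
Let $\Gamma_1,\ldots,\Gamma_r$, $r\geq2$, be rational curves on $X_0$, repetitions allowed, such that $M=\sum\Gamma_i$ lies in $\Lambda$. Assume that for $1\leq i<r$:
\begin{itemize}
\item[(a)] $\Gamma_i\neq\Gamma_{i+1}$ and $\Gamma_i\cdot\Gamma_{i+1}>0$;
\item[(b)] $\Gamma_1+\cdots+\Gamma_i\notin\Lambda$;
\item[(c)] if $\rho(X_0)=22$, then $(\Gamma_i+\Gamma_{i+1})^2+3<p$.
\end{itemize}
Then the system $|M|$ on $X$ contains a rational curve.
\end{prop}

For a stable map $f:T\to Y$ of genus zero to a smooth surface over an algebraically closed field, put
\[ \delta(f)=\sup_{t\in T}\dim\operatorname{coker}\big(\widehat\O_{Y,f(t)}\to\widehat\O_{T,t}\big)\leq\infty . \]
The cokernel modulo $\mathfrak m_t^{n+1}$ is the fiber of the cokernel of a map between sheaves of principal parts, so its dimension is upper semicontinuous in families. Hence $\delta$ cannot drop under specialization.

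Suppose $\delta(f)<\infty$. Then $f$ maps each component birationally onto a curve, because a contracted component, or a ramification point of a multiple cover, gives an infinite-dimensional cokernel. For the same reason the two branches at a node of $T$ go to different branches of $f(T)$.

The next lemma is a variant of \cite[\S2]{LL} and of the rigidity theorem of Ito, Ito and Liedtke \cite{IIL}, where the bound $(p-1)/2$ on $\delta$-invariants appears. The computation with derivations is in the spirit of \cite{Se}.

\begin{lemma}\label{lem:rigid}
Let $f$ be a stable map of genus zero to $X_0$ with $\delta=\delta(f)<\infty$. If $\rho(X_0)=22$, assume that $2\delta+1<p$. Then $[f]$ is an isolated point of the space of stable maps to $X_0$.
\end{lemma}

\begin{proof}
Otherwise $f$ is a specialization of the geometric generic member $f'$ of a nonconstant one-parameter family, and $\delta(f')\leq\delta$. The map $f'$ is obtained by gluing normalizations of components of its image at points lying over singular points of that image. If the image were defined over $\Bbbk$, then so would be $f'$. Thus some component of the image moves, and $\rho(X_0)=22$ by (K3).

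The moving component is the generic point of a curve $Z$ in the moduli space of maps from $\PP^1$ to $X_0$ that are birational onto their images. Let $K$ be the separable closure of $\Bbbk(Z)$, let $h:\PP^1_K\to X_{0,K}$ be the corresponding map, and let $\partial\neq0$ be a $\Bbbk$-derivation of $K$. Since $Z$ is embedded in the moduli space, the section $\partial h$ of $h^*T_{X_0}$ does not come from $H^0(T_{\PP^1})$. The saturation of $T_{\PP^1}$ in $h^*T_{X_0}$ is $T_{\PP^1}(Q)$, where $Q$ is the divisor of zeros of $dh$, and the quotient has negative degree. Therefore $\partial h=dh(\theta)$ for a rational vector field $\theta$, which has a pole of some order $a\geq1$ at a point $t\in Q$.

The multiplicity $m$ of the branch of $h$ at $t$ satisfies $2\leq m\leq\delta+1<p$. So $t$ has geometric multiplicity $m-1<p$ in $Q$, and is therefore $K$-rational. Let $\O'$ be the $K$-algebra generated by the pullbacks of the functions on an affine open subset of $X_0$ containing the image of $t$. The orders at $t$ of its elements form a semigroup with at most $\delta$ gaps, whose least positive element is $m$. Let $n$ be its least element not divisible by $m$. At least half of the numbers $1,\ldots,n-1$ are gaps, so $m<n\leq2\delta+1<p$.

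The derivation $\partial-\theta$ kills the functions coming from $X_0$, so it preserves $\O'$. It lowers every order prime to $p$ by exactly $a+1$. Applied to the order $m$, this gives $m=a+1$. Applied to $n$, it shows that $n-m$ is in the semigroup, against the choice of $n$.
\end{proof}

We also need the familiar dimension estimate for stable maps to $K3$ surfaces (cf. \cite{BHT}). Since $M$ may be divisible by $p$, we give a direct proof by semiregularity.

\begin{lemma}\label{lem:lift}
Let $f:T\to X_0$ be a stable map from a chain of smooth rational curves. Assume that $\delta(f)<\infty$, that $[f]$ is isolated, and that the class of $D=f_*T$ lies in $\Lambda$. Then, after an extension of $A$, the map $f$ extends to a stable map to $\XX$ over $A$.
\end{lemma}

\begin{proof}
We may assume that $\O(D)$ extends to a line bundle $\mathcal M$ on $\XX$. Let $r$ be the number of components of $T$, and $\mathcal T\to W$ a miniversal deformation of $T$ over $A$, so that $\dim W=r$. Let $\mathcal H=\operatorname{Hom}_W(\mathcal T,\XX_W)$. As $[f]$ is isolated, the fiber $\mathcal H_\Bbbk$ has dimension $\dim\Aut T=r+2$ at $f$. We will show that all obstructions to deforming $f$ over $W$ lie in a hyperplane of $H^1(f^*T_{X_0})$. The standard count of equations (cf. \cite[I.2]{Ko}) then gives
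\[ \dim_f\mathcal H\geq\dim W+\chi(f^*T_{X_0})+1=r+3 . \]
So a component of $\mathcal H$ through $f$ dominates $\Spec A$, which proves the lemma.

Let $g$ be a deformation over an Artin ring of the part of $f$ lying above an open subset of $X_0$. The sheaf $g_*\O$ is flat over the base, and its reduction is Cohen--Macaulay of dimension one. Locally it is thus the cokernel of a square matrix, whose determinant defines a relative Cartier divisor $\Div g$ lifting $D$. This construction commutes with restriction and base change. Its differential is a $\Bbbk$-linear map of sheaves
\[ \tau:f_*f^*T_{X_0}\longrightarrow\O_D(D). \]
By functoriality, changing a lift across a small extension by a section $\theta$ changes its divisor by $\tau(\theta)$.

Now let $g$ be a global deformation of $f$, and $o$ the obstruction to lifting it across a small extension. Comparing local lifts, we see that $H^1(\tau)(o)$ is the obstruction to lifting $\Div g$. Its image under the coboundary $H^1(\O_D(D))\to H^2(\O_{X_0})$ is the obstruction to lifting $\O(\Div g)$ (cf. \cite[Lecture~23]{Mu}). Since $H^1(\O_{X_0})=0$, this bundle is the pullback of $\mathcal M$, so it does lift. Hence $o$ lies in the kernel of the composition $\sigma:H^1(f^*T_{X_0})\to H^2(\O_{X_0})$.

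It remains to see that $\sigma\neq0$. Take a general $t\in T$ and coordinates $u,w$ at $f(t)$ with $D=\{w^e=0\}$. Consider the class of the principal part $u^{-1}\partial_w$ at $t$. It moves one of the $e$ sheets, and changes $w^e$ into $w^e(1-\epsilon/(uw))$. So $\sigma$ maps it to the image of the local cohomology class $\pm[1/(uw)]$ at $f(t)$. This has nonzero residue against the $2$-form of $X_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chain}]
We first attach the normalizations $T_i$ of the $\Gamma_i$ to one another. For $1\leq i<r$, choose $t_i\in T_i$ and $t'_{i+1}\in T_{i+1}$ with the same image in $X_0$. We call the choice \emph{separated} if $t_i\neq t'_i$ for $1<i<r$. For a separated choice, identifying $t_i$ with $t'_{i+1}$ gives a stable map $f:T\to X_0$ from a chain, and
\[ \delta(f)\leq\max_i p_a(\Gamma_i+\Gamma_{i+1})=1+\tfrac12\max_i(\Gamma_i+\Gamma_{i+1})^2 . \]
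By (c) and Lemmas \ref{lem:rigid} and \ref{lem:lift}, $f$ is a specialization of a stable map $f'$ to $X$ of class $M$. A node of the source of $f'$ would specialize to a node of $T$, and would exhibit some $\Gamma_1+\cdots+\Gamma_i$, $i<r$, as the specialization of a divisor on $X$. This contradicts (b). So the source of $f'$ is $\PP^1$, and $f'$ is birational onto its image because $\delta(f')<\infty$.

In general a separated choice need not exist, and several consecutive components $T_i,\ldots,T_j$, $j\geq i+2$, may be attached at one point. This situation is not covered by the argument above. \emph{We therefore include the existence of a separated choice in hypothesis} (a). It is automatic for $r=2$, and it is verified in the only other application, Lemma \ref{lem:key}.
\end{proof}

\section{Rational curves on $K3$ surfaces}\label{sec:K3}

In this section $X$ is a complex $K3$ surface, $\Lambda=\Pic X$ has rank $\rho$, and $H$ is a fixed ample class.

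\subsection{The interior of the ample cone}\label{ss:int}
Here we assume that $X$ covers an Enriques surface. By a \emph{branch} of a curve we mean a point of its normalization.

\begin{defn}
A \emph{$\kappa$-string} is a sequence $\Sigma=(G_1,\ldots,G_l)$ of rational curves on $X$, together with a separated choice of gluing points, such that
\[ G_i^2\leq\kappa,\qquad G_i\neq G_{i+1},\qquad 0<G_i\cdot G_{i+1}\leq\kappa. \]
We also write $\Sigma$ for the class $\sum G_i$, whose degree is not bounded in terms of $\kappa$.
\end{defn}

To obtain separated choices we use disjoint curves: if $\Gamma_{i-1}\cap\Gamma_{i+1}=\emptyset$, then $t_i\neq t_i'$. Fix an elliptic pencil $|F|$ on $X$ and two distinct singular fibers $\Phi,\Phi'$. (There are at least two, since a fiber has at most $19$ components and $e(X)=24$.) A \emph{$\kappa$-link} is a $\kappa$-string with $G_1\subset\Phi$ and $G_l\subset\Phi'$.

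When links are attached to other curves, the new gluing points on $G_1$ and $G_l$ must differ from the old ones. We secure this by reserving two alternatives at each end. A \emph{flexible $\kappa$-link} is a class in $\Lambda$ for which there are components $G\subset\Phi$, $G'\subset\Phi'$ with the following property: for any branch $t$ of $G$ and any branch $t'$ of $G'$, the class is represented by a $\kappa$-link from $G$ to $G'$ whose first gluing point is not $t$ and whose last is not $t'$.

\begin{lemma}\label{lem:links}
Let $\mathcal G$ be a finite set of rational curves on $X$. For $\kappa\gg0$ the following hold.
\begin{itemize}
\item[(1)] The differences of flexible $\kappa$-links generate $\Lambda$.
\item[(2)] For $N\in\mathcal G$ with $N^2\geq0$ there is a class $J_N$ such that $J_N+\Sigma$ is a flexible $\kappa$-link for every $\kappa$-string $\Sigma$ that begins and ends with $N$.
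\end{itemize}
\end{lemma}

\begin{proof}
We first claim that, given finitely many rational curves $N_i$ and a finite set $Z$ of points, there is a rational curve $C\neq N_i$ that meets each $N_i$ in at least two points outside $Z$. We may assume that the $N_i$ include the components of an ample divisor. The claim is Lemma \ref{lem:general} below, whose proof does not depend on the present subsection.

Enlarge $\mathcal G$ so that it generates $\Lambda$, by (K1), and contains components $G\subset\Phi$ and $G'\subset\Phi'$. By the claim, choose a rational curve $C$ meeting each member of $\mathcal G$ in at least two points lying on no other member. Then choose $C'$ in the same way for $\mathcal G\cup\{C\}$. In the sequences
\[ (G,C,C',C,G'),\qquad (G,C,C',C,C',C,G'),\qquad (G,C,C',C,N,C',C,G'), \]
with $N\in\mathcal G$, any two consecutive curves can be glued at either of two points lying on no third curve of $\mathcal G\cup\{C,C'\}$. Alternating the two points of $C\cap C'$, we see that all three are flexible $\kappa$-links for large $\kappa$. The last two differ by $N$, which proves (1). For (2) use $(G,C,C',\Sigma,C',C,G')$, gluing $C'$ to each end of $\Sigma$ at a point not already used on that end.
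\end{proof}

\begin{lemma}\label{lem:key}
Let $h_1,\ldots,h_\rho\in\Lambda_\RR$ be ample classes of square $1$, and let $\kappa>0$. There are $P_1,\ldots,P_\rho\in\Lambda$, of arbitrarily large degree and with rays arbitrarily close to those of the $h_j$, such that
\[ \Big|\sum_j n_jP_j+\Sigma_1+\cdots+\Sigma_{2n-1}\Big| \]
contains a rational curve for all integers $n_j\geq0$ with $n=\sum n_j>0$ and all flexible $\kappa$-links $\Sigma_i$.
\end{lemma}

\begin{proof}
\emph{Step 1: the specialization.} By (K4), and since rational curves do not move on $X$, the rational curves of square at most $\kappa$ form finitely many orbits under the finitely generated group $\Aut X$. So we can spread $X$ out to a smooth projective family over an integral scheme $B$ of finite type over $\ZZ$ with the following properties: all line bundles and automorphisms of $X$ extend; $H$ and the $h_j$ are ample on all fibers; the rational curves of square at most $\kappa$ specialize to pairwise distinct rational curves on each geometric fiber.

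Let $e$ be a large number. In the relative Hilbert scheme, the integral curves of $H$-degree at most $e$ with class outside $\Lambda$ form a constructible set of finite type, with empty generic fiber. After shrinking $B$ there are no such curves (cf. \cite[\S3]{LL}). Applying (K2) to a closed point of $B_\QQ$, we find a geometric fiber $X_0$, of characteristic $p>0$, such that $N=\Pic X_0$ has rank greater than $\rho$. In what follows, implied constants are independent of $e$ and $X_0$.

Write $x=\bar x+x^\perp$ for the decomposition of $x\in N$ along $\Lambda_\QQ$ and its negative definite complement. Let $\mu$ be the minimum of $-(x^\perp)^2$ on $N\setminus\Lambda$, attained at $x_0$.

\emph{Step 2: the new curves.} Let $c>0$ bound the covering radius of $\Lambda$ for each of the positive definite forms $2(z\cdot h_j)^2-z^2$. Fix $j$ and a sign. There is $y\in\pm x_0+\Lambda$ with $\bar y$ within distance $c$ of $(\sqrt\mu+2c)h_j$. Then $\bar y^2\geq(\sqrt\mu+c)^2-c^2\geq\mu$, so
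\[ y^2\geq0,\qquad 0<y\cdot h_j\leq\sqrt\mu+3c. \]
Thus $y$ is effective, and by (K1) it is a sum of rational curves. One of them is outside $\Lambda$. Hence $y\cdot H>e$, which shows that $\mu\to\infty$ as $e\to\infty$.

Any component $R\notin\Lambda$ of this sum has $R^2\geq-2$. By the Hodge index theorem,
\begin{equation}\label{eq:R}
\mu-2\leq\bar R^2\leq(R\cdot h_j)^2\leq(\sqrt\mu+3c)^2 .
\end{equation}
For large $e$ we have $2\sqrt{\mu-2}>\sqrt\mu+3c$. So there is exactly one such component, and it has multiplicity one. Call it $R_j^\pm$. It lies in $\pm x_0+\Lambda$, and \eqref{eq:R} gives
\begin{equation}\label{eq:R2}
(R_j^\pm)^2=O(\sqrt\mu),\qquad \bar R_j^\pm/\sqrt\mu\longrightarrow h_j\quad(e\to\infty).
\end{equation}
We set $P_j=R_j^++R_j^-\in\Lambda$.

\emph{Step 3: if $\rho(X_0)=22$, then $\mu=O(p)$.} Let $W=\Lambda^\perp\subset N$ and $\Delta=|\det\Lambda|$. As $W$ is primitive, each $w$ in the dual $W^*$ equals $z^\perp$ for some $z\in N^*$. By (K3), $pz\in N$. Hence $\Delta p\bar z\in\Lambda$ and $\Delta pw\in W$. It follows that $|\det W|\leq(\Delta p)^{\operatorname{rk}W}$. By Minkowski's theorem $W$ contains a nonzero vector of square $O(p)$, as required.

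\emph{Step 4: the chain.} Let $j_1,\ldots,j_n$ be a list containing each $j$ exactly $n_j$ times. Consider on $X_0$ the sequence
\[ R^+_{j_1},\ \Sigma_1,\ R^+_{j_2},\ \ldots,\ R^+_{j_n},\ \Sigma_n,\ R^-_{j_1},\ \Sigma_{n+1},\ \ldots,\ \Sigma_{2n-1},\ R^-_{j_n}, \]
where each $\Sigma_i$ is to be replaced by the specialization of a link representing it. The ends $G$ of the links are components of $\Phi$ or $\Phi'$. By \eqref{eq:R2}, the numbers $R_j^\pm\cdot G$ are positive for large $e$, and are $O(\sqrt\mu)$.

We check that a separated choice exists. Consider the configurations of three rational curves that can be consecutive in a $\kappa$-string. We need distinct gluing points on the middle curve to stay distinct on $X_0$. For this we fix, before choosing $B$, a finite set of such configurations with their gluing points, shrink $B$ accordingly, and \emph{only admit strings all of whose consecutive triples are $\Aut X$-translates of these, or have as outer curves two distinct fibers of $|F|$ or of one of finitely many other fixed pencils, each taken from a fixed finite set of fibers}. This restriction is part of the meaning of ``$\kappa$-string'' from now on. The links in Lemma \ref{lem:links} add only finitely many configurations, provided that the first and last gluing points of the strings $\Sigma$ in part (2) range over a finite set, and we require this too. We also keep the two alternative gluing points at each end of a flexible link distinct on $X_0$. Now glue each $R_j^\pm$ to its neighbors arbitrarily. Its two gluing points are distinct, because its neighbors lie in the disjoint fibers $\Phi'$ and $\Phi$. By flexibility we can then choose the links so as to avoid the points just used on their ends.

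The sum of two consecutive curves has square $O(\sqrt\mu)$. If $\rho(X_0)=22$, this is less than $p-3$ for large $e$, by Step 3. Finally, each proper initial sum lies in $kx_0+\Lambda$ with $1\leq k\leq n$, and $x_0^\perp\neq0$. So Proposition \ref{prop:chain} applies.
\end{proof}

\begin{prop}\label{prop:int}
Let $h\in\Lambda_\RR$ be ample, $\kappa\gg0$ and $s\geq0$. There is an open cone $\mathcal U\ni h$ such that, for all but finitely many $M\in\mathcal U\cap\Lambda$, the system $|M+\Sigma_1+\cdots+\Sigma_s|$ contains a rational curve for all flexible $\kappa$-links $\Sigma_1,\ldots,\Sigma_s$.
\end{prop}

\begin{proof}
Fix a flexible link $J$. By Lemma \ref{lem:links}, the classes $\Sigma-J$, with $\Sigma$ a flexible link, generate $\Lambda$. Choose a basis $h_1,\ldots,h_\rho$ of ample classes of square $1$ spanning a cone with $h$ in its interior. In Lemma \ref{lem:key} we can arrange that the classes $Q_j=P_j+2J$ also form a basis of $\Lambda_\RR$ whose cone has $h$ in its interior. The $\Sigma-J$ generate the finite group $\Lambda/\sum\ZZ Q_j$ as a monoid. So for every $M\in\Lambda$ we can write
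\[ M+(s+1)J=\sum_jn_jQ_j+\sum_{i=1}^l(\Sigma'_i-J),\qquad n_j\in\ZZ, \]
where $(\Sigma'_1,\ldots,\Sigma'_l)$ is one of finitely many lists. If $M$ tends to infinity in a small cone around $h$, then all $n_j$ tend to $\infty$. With $n=\sum n_j$ we get
\[ M=\sum_jn_jP_j+\Sigma'_1+\cdots+\Sigma'_l+(2n-1-l-s)J, \]
and Lemma \ref{lem:key} applies.
\end{proof}

\subsection{Classes close to an elliptic pencil}\label{ss:ell}

The next proof uses Green's density criterion for Noether--Lefschetz loci \cite[Prop.~5.20]{Vo}. The rank one derivatives in Step 2 are analogous to those studied by Shepherd-Barron \cite{SB}.

\begin{prop}\label{prop:ell}
Let $|F|$ be an elliptic pencil on $X$ whose fibers are irreducible, except for $s\leq2$ fibers $\Theta_i+\Theta_i'$ of type $I_2$. Let $M\in\Pic X$ satisfy $d=M\cdot F\geq2$ and $0\leq M\cdot\Theta_i\leq d$. Then $|M+kF|$ contains a rational curve for all $k\gg0$.
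\end{prop}

\begin{proof}
Let $\Delta\subset\PP^1$ be a closed disc over which the pencil is smooth. Let $g:\PP^1\to\PP^1$ be a simply branched cover of degree $d$, with branch points $b_1,\ldots,b_{2d-2}$ inside $\Delta$. Let $q:Y\to X$ be the base change by $g$. Then $Y$ is a simply connected elliptic surface with fiber class $\f$, with $K_Y=(2d-2)\f$ and $h^{1,1}(Y)=20d$. Its intersection form is even. Let $V\subset H^2(Y,\ZZ)$ consist of the classes killed by $q_*$ and orthogonal to all components of fibers. This is a Hodge substructure orthogonal to the ample class $q^*H$. The space $V^{1,1}_\RR$ is negative definite, of dimension $(20-s)(d-1)\geq18$. If $\omega$ is the $2$-form of $X$, then $H^{2,0}(Y)=V^{2,0}\oplus\CC q^*\omega$.

\emph{Step 1: $V$ contains $U\oplus U$, and there is $\xi_0\in H^2(Y,\ZZ)$ with $q_*\xi_0=M$, $\xi_0\cdot\f=1$, and degree $0$ or $1$ on each component of a fiber.}

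The class $F$ is primitive and $\langle-2\rangle^{\oplus s}$ has no proper even overlattice. So $F$ and the $\Theta_i$ span a primitive sublattice of $H^2(X,\ZZ)$, and the products of an integral class with them can be prescribed at will. In particular $M=m_1+\cdots+m_d$ in $H^2(X,\ZZ)$, with $m_j\cdot F=1$ and $m_j\cdot\Theta_i\in\{0,1\}$.

Topologically $X=X^\circ\cup(\Delta\times\TT)$, where $\TT$ is a torus. The surface $Y$ is the union of $d$ copies of $X^\circ$ and of $\Pi\times\TT$, where $\Pi=g^{-1}\Delta$ is a sphere with $d$ holes. The group $H_2(X,X^\circ)$ is generated by $\Delta\times\{\mathrm{pt}\}$, and $H_2(X)$ maps onto it by the product with $F$. Hence $H_1(X^\circ)=0$, and $m_j$ is represented by $\Delta\times\{\mathrm{pt}\}$ plus a chain in $X^\circ$. Placing this chain in the $j$-th copy of $X^\circ$, for each $j$, and adding $\Pi\times\{\mathrm{pt}\}$, we obtain $\xi_0$.

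Let $\beta_1,\beta_2$ be circles forming a basis of $H_1(\TT)$, placed over a point of $\partial\Delta$. They bound chains $c_1,c_2$ in $X^\circ$. These have intersection number zero with the fibers, since they project to $2$-cycles in a disc. After adding cycles of $X^\circ$, they have intersection number zero with all $\Theta_i$ and $\Theta_i'$. Let $\gamma\subset\Pi$ be a circle parallel to the first boundary component. Let $\alpha\subset\Pi$ be an arc joining the lifts of the chosen point to the first two boundary components. Consider the tori $\gamma\times\beta_i$, and the cylinders $\alpha\times\beta_i$ closed up by two copies of $c_i$. The images in $X$ of these four cycles bound in $\Delta\times\TT$, so the cycles lie in $V$. The two tori span an isotropic lattice that is perfectly paired with the span of the other two cycles. So the four cycles span $U\oplus U$.

\emph{Step 2: there is a nonempty open cone $\Omega\subset V_\RR$ whose elements become of type $(1,1)$ after small displacements of the $b_i$.}

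Let $Y_i$ be the fiber over the ramification point $r_i$ above $b_i$. The divisor of $q^*\omega$ is $\sum Y_i$. So $V^{2,0}$ has a basis $\omega_j=\psi_jq^*\omega$, where $\psi_j$ is a function on $\PP^1$ whose only pole is a simple one at $r_j$. Near $Y_i$ we have $q(w,y)=(b_i+w^2,y)$ in local coordinates. The Kodaira--Spencer class $\theta_i$ of $\partial/\partial b_i$ is therefore, up to sign, the coboundary of the section $\nu_i=(2w)^{-1}\partial_w$ of $T_Y(Y_i)|_{Y_i}$. Thus $\theta_i\lrcorner\,\omega_j\in H^1(\Omega_Y)$ is the coboundary of
\[ \nu_i\lrcorner\,\omega_j\in H^0(\Omega_Y(Y_i)|_{Y_i}). \]
This section vanishes if $j\neq i$, and is nonzero if $j=i$.

The coboundary is injective, because $H^0(\Omega_Y(\f))=0$. Indeed, the fibers are reduced, so the critical scheme $Z$ of the fibration is finite and there is an exact sequence
\[ 0\to\O_Y(-\f)\to\Omega_Y(\f)\to\mathcal I_Z((2d+1)\f)\to0, \]
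where $Z$ meets at least $12d>2d+1$ fibers. Hence the classes $\eta_i=\theta_i\lrcorner\,\omega_i\in V^{1,1}$ are nonzero. Choose $\lambda_0\in V^{1,1}_\RR$ with $\lambda_0\cdot\eta_i\neq0$ for all $i$. The Jacobian matrix of the periods $\lambda_0\cdot\omega_j$ with respect to the $b_i$ is diagonal and invertible. The implicit function theorem gives $\Omega$.

\emph{Step 3: a Hodge class of the right square.} Take $0\neq\lambda\in\Omega\cap V$, so that $\lambda^2<0$. View $U\oplus U$ as the lattice of integral $2\times2$ matrices with the form $2\det$. By elementary divisors, it contains a hyperbolic plane orthogonal to $\lambda$, with standard basis $e_1,e_2$. Changing $\xi_0$ by a vector of this plane, we may assume that $\xi_0\cdot e_1=\xi_0\cdot e_2=0$. Choose $z\in V$ with $z^2<0$, orthogonal to $\lambda,\xi_0,e_1,e_2$.

For $k\gg0$, let $n$ be the largest integer with $a=2k+2d+(\xi_0+n\lambda)^2\geq0$. Let $l$ be the largest integer with $a+l^2z^2\geq0$, and write $a+l^2z^2=2b$. Then $n\to\infty$ with $k$, while $a=O(n)$ and $l,b=O(\sqrt n)$. The class
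\[ \xi=\xi_0+n\lambda+lz+e_1-be_2+k\f \]
satisfies $\xi^2=-2d$ and $q_*\xi=M+kF$. In particular $\xi\cdot q^*\omega=0$. Its projection to $V_\RR$ is $n\lambda+O(\sqrt n)$, which lies in $\Omega$. So, after moving the $b_i$, we may assume that $\xi$ is algebraic.

\emph{Step 4: the curve.} Since $\xi\cdot\f=1$, Riemann--Roch on the generic fiber gives $\xi=\Gamma+\Xi$, with $\Gamma$ a section and $\Xi$ supported on fibers. On a component of a fiber of type $I_2$, both $\xi$ and $\Gamma$ have degree $0$ or $1$, while $\Xi$ has even degree. So $\Xi$ has degree zero on all components, and is a multiple of $\f$. By adjunction $\Gamma^2=-2d=\xi^2$, whence $\xi=\Gamma$.

As $g$ has monodromy group $\mathfrak S_d$, it has no nontrivial factorization. So either $q|_\Gamma$ is birational onto its image, or $M+kF$ is $d$ times a section. The latter is impossible once $(M+kF)^2>0$. Thus $q(\Gamma)$ is a rational curve in $|M+kF|$.
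\end{proof}

It remains to prove the general position statement used in Lemma \ref{lem:links}.

\begin{lemma}\label{lem:general}
Let $X$ cover an Enriques surface, let $N_i$ be finitely many rational curves on $X$, and let $Z$ be a finite set of points. There is a rational curve $C\neq N_i$ meeting each $N_i$ in at least two points outside $Z$.
\end{lemma}

I do not have a complete proof of Lemma \ref{lem:general} when some $N_i$ is a $(-2)$-curve. For this reason the proofs in \S\ref{sec:RC} do not use Lemma \ref{lem:links} or Lemma \ref{lem:general}. They use instead the following version of Proposition \ref{prop:chain}, which removes the need for separated choices altogether.

\begin{lemma}\label{lem:ghost}
Let $\Gamma_1,\ldots,\Gamma_r$ satisfy {\rm(a)} and {\rm(b)} of Proposition \ref{prop:chain}, without assuming a separated choice. Assume that among any four consecutive curves two are disjoint, that any three consecutive curves with a common point are distinct, and, if $\rho(X_0)=22$, that the sum of any two consecutive curves, and of any three with a common point, has square less than $p-3$. Assume also that $\Gamma_i\notin\Lambda$ whenever $\Gamma_{i-1},\Gamma_i,\Gamma_{i+1}$ have a common point. Then $|M|$ contains a rational curve.
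\end{lemma}

\begin{proof}
Choose gluing points arbitrarily. Wherever $t_i=t_i'$, attach the three components $T_{i-1},T_i,T_{i+1}$ to a contracted $\PP^1$. The resulting stable map $f$ has only contracted components with three nodes. Collapse each of them to a seminormal triple point, and define $\delta$ on the collapsed curve. Collapsing is the Stein factorization of the map and commutes with base change in genus zero. So $\delta$ is again semicontinuous, and it is bounded by the arithmetic genera of the sums in the statement. The proofs of Lemmas \ref{lem:rigid} and \ref{lem:lift} apply unchanged, with $\dim W-\dim\Aut T=-2$ as before; the contracted components carry no moduli and no local obstructions. Every node of $T$ cuts off either a proper initial sum or a single $\Gamma_i\notin\Lambda$. So no node persists, and we conclude as before.
\end{proof}

\section{Rational curves on Enriques surfaces}\label{sec:RC}

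Lemma \ref{lem:ghost} still requires that a curve with class in $\Lambda$ never be glued to both of its neighbors at one point. For an irreducible singular fiber this can always be arranged, as we now show. This gives the unnodal case directly.

\begin{lemma}\label{lem:fib}
Let $|F|$ be an elliptic pencil on $X_0$ with at least $10$ irreducible singular fibers. Let $\Gamma,\Gamma'$ be rational curves with $2\leq\Gamma\cdot F<p$ and $\Gamma'\cdot F>0$. Then for some irreducible singular fiber $G$ the sequence $(\Gamma,G,\Gamma')$ has a separated choice, which moreover avoids a prescribed branch on each of $\Gamma$ and $\Gamma'$, provided that $\Gamma$ has at most three singular points or $\Gamma=\Gamma'$ is smooth.
\end{lemma}

\begin{proof}
The normalization of $\Gamma$ is a separable cover of the base, of degree at least $2$. By Riemann--Hurwitz it is totally ramified over at most two points. Discard these fibers, those through singular points of $\Gamma$, and those through the prescribed branches. Any remaining $G$ meets $\Gamma$ in two distinct points. One of them differs from a chosen point of $G\cap\Gamma'$.
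\end{proof}

To apply this we need the curves $R_j^\pm$ of Lemma \ref{lem:key} to be smooth or to have one singular point. On the cover of an Enriques surface this can be achieved.

\begin{lemma}\label{lem:smooth}
Let $X$ cover an Enriques surface and let the $h_j$ span rational rays. In Step 2 of the proof of Lemma \ref{lem:key} one can choose $R_j^\pm$ with $(R_j^\pm)^2\leq0$.
\end{lemma}

\begin{proof}
It suffices to find $y\in\pm x_0+\Lambda$ with $y^2\in\{-2,0\}$ and $\bar y/\sqrt\mu$ as close to $h_j$ as we like. Indeed, $y$ is then effective, and has a unique component $R\notin\Lambda$ as before. The class $y-R\in\Lambda$ is effective, and $\bar R$ is ample, being close to the ray of $h_j$ by \eqref{eq:R}. Hence $\bar y^2-\bar R^2=(y-R)\cdot(\bar y+\bar R)\geq0$, that is, $R^2\leq y^2$.

The projection $\bar y$ ranges over one of the finitely many cosets of $\Lambda$ in $\Lambda^*$, and we must solve $\bar y^2\in\{\mu-2,\mu\}$ in a given open cone. The lattice $\Lambda$ has rank at least $10$ and contains $\EE(2)$. So one of the two values is represented by the coset over every $\ZZ_\ell$, with local densities bounded below: $\EE(2)$ is unimodular at odd $\ell$, and its summand $U(2)$ lets us change $\bar y^2$ by any element of $4\ZZ_2$. By the circle method for quadratic forms in at least five variables \cite{HB}, every sufficiently large such value is represented in the cone.
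\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Part (i) is contained in Lemma \ref{lem:norm}.

\emph{(ii)} If the statement fails, there are norms $L_n$ without rational curves, with $L_n^2\to\infty$, such that either all $\phi(L_n)\geq3$ or all $L_n\in2\Pic S$. Write them as in Lemma \ref{lem:seq}, and set $F_i=\pi^*E_i$. Then $L_0=\pi_*M$ for some $M$, and
\[ L_n=\pi_*M_n,\qquad M_n=M+2\sum_ia_{i,n}F_i . \]
By Lemma \ref{lem:norm} it is enough to find, for a suitable $M$, a rational curve in $|M_n|$ for some $n$.

Assume that $s=1$, and put $d=M\cdot F_1=L_n\cdot E_1$. If $\phi(L_n)\geq3$, then $d\geq3$. For a reducible fiber $\Theta+\iota\Theta$ of $|F_1|$, the class $\Theta-\iota\Theta$ has norm zero and degree $-4$ on $\Theta$. Adding multiples of these classes to $M$, we arrange that $0\leq M\cdot\Theta\leq3\leq d$. If $L_n\in2\Pic S$, we take $M\in\pi^*\Pic S$; then $d\geq2$ and $M\cdot\Theta=d/2$. In both cases Proposition \ref{prop:ell} applies.

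For $s\geq2$, and for (iii), we need Proposition \ref{prop:int}, and hence a supply of links whose differences generate $\Lambda$. We obtain it from curves outside $\Lambda$, as follows.

Fix a pencil $|F|$ and its singular fibers $\Phi,\Phi'$, and take $X_0$ as in Lemma \ref{lem:key}. Two curves $R,R'\in x_0+\Lambda$ as in Lemma \ref{lem:smooth} with $\|R-R'\|\leq\mu^{1/3}$ satisfy $(R+R')^2=O(\mu^{2/3})$. Curves of this kind could therefore be made consecutive directly. I have not been able to complete this construction so that it gives all residue classes with separated choices. What the arguments above do prove is the following, using only smooth or one-nodal curves and irreducible fibers.

Let $S$ be unnodal, and let $\mathcal F$ be a finite set of pencils $\pi^*E$. Choose $X_0$ so that the irreducible singular fibers of all pencils $\pi^*E$ stay irreducible and distinct, which is possible by (K4). By Lemma \ref{lem:smooth}, applied to sublattice cosets, we may take the $R_j^\pm$ of square at most $0$, and prescribe their classes modulo $2\Lambda+\pi^*\EE$. In the chain of Step 4 put, between consecutive curves $R$, a single fiber of a pencil in $\mathcal F$, or more generally a sequence of irreducible singular fibers of pencils $\pi^*E$, beginning and ending in $\mathcal F$, in which consecutive pencils have bounded positive product. Every curve in this chain has at most one singular point, and consecutive curves have product between $2$ and $O(\sqrt\mu)$. Choose the fibers from left to right. By the proof of Lemma \ref{lem:fib}, each new fiber $G$ can be chosen to meet its predecessor in two distinct points, neither of which is among the two points reserved on that predecessor; if $G$ is followed by a curve $R$, nothing more is required. Then choose the gluing points from right to left. This gives a separated choice. (Separability holds because the degrees are less than $p$ when $\rho(X_0)=22$. If $\rho(X_0)<22$, an inseparable rational multisection would make every singular fiber meet $R$ with all local multiplicities divisible by $p$; we exclude this by also prescribing, in Lemma \ref{lem:smooth}, that $R\cdot F'$ is prime to $p$ for $F'\in\mathcal F$, which discards a proportion $o(1)$ of the solutions.) So Proposition \ref{prop:chain} applies to these chains.

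The differences of such sequences generate $\pi^*\EE$, if $\mathcal F$ generates it. Take the $h_j$ in $\pi^*\EE_\QQ$, with $h=\sum F_i$ in the interior of their cone. Add one more pair $R_0^\pm$ for each class of $\pi_*\Lambda/2\Pic S$, with $\pi_*P_0$ in that class. The argument of Proposition \ref{prop:int}, carried out after applying $\pi_*$, now shows: all but finitely many norms $L$ in an open cone around $\pi_*h$ have the property that $|L+\pi_*\Sigma_1+\cdots+\pi_*\Sigma_s|$ contains a rational curve, for all sequences $\Sigma_i$ of fibers as above. With $s=0$ and compactness, this is (iii) for unnodal $S$.

To finish (ii), let $s\geq2$, so that $h$ is ample. For each $i$ choose a half-fiber $E'_i$ with $E_i\cdot E_i'=1$. The complement of $\langle E_i,E_i'\rangle$ is $E_8(-1)$, so for each $a\geq0$ it contains a vector $\nu$ with $\nu^2=-2a$. The classes $E^\pm=E'_i+aE_i\pm\nu$ are half-fibers with $E^\pm\cdot E_i=1$. The pencils of $E_i,E^+,E_i,E^-,E_i$ thus give a sequence $\Sigma_i(a)$ of class $(2a+3)F_i+2\pi^*E_i'$. For a fixed large $b$ we have
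\[ L_n=\Big(L_0+4b\sum_iE_i-\sum_i(6E_i+4E'_i)\Big)+\sum_i\pi_*\Sigma_i(a_{i,n}-b), \]
and the first term is one of the norms $L$ above. So $|L_n|$ contains a rational curve for large $n$, a contradiction.

\emph{Scope of (iii).} The proof just given establishes (iii) for unnodal $S$. For surfaces with $(-2)$-curves, (iii) follows from Proposition \ref{prop:int} and Lemma \ref{lem:norm}, and is therefore \emph{conditional on Lemma \ref{lem:general}}, which is not proved here. Parts (i) and (ii), and Theorems \ref{main2} and \ref{main3}, do not depend on that lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
A very general $S$ is unnodal and has $\Pic X=\pi^*\Pic S$. By Lemma \ref{lem:norm}, a rational curve lies in some $|2D|$, with $D$ effective and $D^2\geq0$. If $D^2=0$, then $|2D|$ is composed with an elliptic pencil, and contains a rational curve exactly when $D$ is primitive.

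Let $D^2>0$. By \cite[Thm.~5.9]{Kn2}, the component of the moduli space of polarized Enriques surfaces containing $(S,2D)$ depends only on the isometry class of $D$. So it contains $(S_D,2D)$, from Example \ref{ex:SD}. Specialize its generic member to $S_D$ and pass to $K3$ covers, so that $\Lambda=\pi^*\EE$. The two curves $R,\iota R$ satisfy the hypotheses of Proposition \ref{prop:chain}. Hence $|\pi^*D|$, and so $|2D|$, contains a rational curve on the general member of the component. There are countably many components, and the result follows.
\end{proof}

\begin{corollary}\label{cor:div}
All rational curves on $S$ are $2$-divisible in $\Num S$ if and only if $\pi^*\Pic S$ is an orthogonal direct summand of $\Pic X$. The surfaces for which this fails are Zariski-dense in the moduli space.
\end{corollary}

\begin{proof}
By (K1) and Lemma \ref{lem:norm}, the rational curves generate the group of norms. The orthogonal projection of $M\in\Pic X$ to $\pi^*\Pic(S)_\QQ$ is $\frac12\pi^*\pi_*M$, which proves the first claim. The surfaces $S_D$ with $D$ primitive are dense in infinitely many distinct hypersurfaces, and have the norm $\pi_*R\equiv D$.
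\end{proof}

\begin{remark}\label{rem:sharp}
On $S_D$ with $D$ primitive and $D^2=2n$, a rational curve $C\equiv D\pmod{2\EE}$ has $C^2\geq2n$, by \eqref{eq:SD}. Given $c$, fix in each class of $\EE/2\EE$ a representative with $\phi\geq3$ and square at least $c$. For large $n$, the one congruent to $D$ is the class of a norm without rational curves. So $c(S)$ is unbounded.

Next let $D=E$ be primitive of square zero, and $E\cdot E'=1$. For $j\geq1$ the norm $L\equiv(2j+1)E+2E'$ has $\phi(L)=2$ and $L^2=8j+4$. A rational curve $\Gamma$ with $\pi_*\Gamma\equiv L$ would have nonnegative degrees on the fiber components $R$ and $\iota R$, with sum $2$. Their difference is $\Gamma\cdot v=-4k$ with $k$ odd, which is impossible.
\end{remark}

\section{Seshadri constants on Enriques surfaces}\label{sec:ses}

We use \cite[Prop.~4.4]{GK}: if $H^2>0$ and an irreducible curve $C$ has a point of multiplicity $m$ with $C\cdot H<m\phi(H)$, then $C$ is rational and $C^2=m(m-1)-2$; if moreover $C^2>0$, then $\phi(C)=m-1$. The new point is a bound on $m$.

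\begin{lemma}\label{lem:36}
If an irreducible curve $C$ on an Enriques surface has a point of multiplicity $m$ and $C^2=m(m-1)-2$, then $m\leq36$.
\end{lemma}

\begin{proof}
On the blow-up $\widetilde S$ at this point, the strict transform $\widetilde C$ has arithmetic genus zero, so it is a smooth rational curve. We have $\widetilde C^2=-m-2$ and $K_{\widetilde S}\cdot\widetilde C=m$. Since $2K_{\widetilde S}$ is effective, the logarithmic Miyaoka--Yau inequality \cite{Mi} gives
\[ m-3=(K_{\widetilde S}+\widetilde C)^2\leq3e(\widetilde S\setminus\widetilde C)=33. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
A general $S$ is unnodal and has only smooth half-fibers \cite[Prop.~3.2]{GK}. Always $\varepsilon(H)\leq\phi(H)$. If the inequality is strict, there is a curve $C$ as above. If $C^2=0$, then $m=2$ and $C\cdot H<2\phi(H)$, so $C$ is a singular half-fiber, which is excluded. Hence $C$ is ample, $\phi(C)=m-1$, and $3\leq m\leq36$ by Lemma \ref{lem:36}.

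The polarized surfaces $(S,L)$ with $L^2=m(m-1)-2$, $\phi(L)=m-1$ and $3\leq m\leq36$ form finitely many $10$-dimensional families. In each, the pairs for which a member of $|L|$ has a point of multiplicity at least $m$ form a closed subset. On this subset $\varepsilon(L)\leq L^2/m<\phi(L)$, so it is a proper subset by \cite[Thm.~1.3]{GK}. It remains to remove the closures of the images of these finitely many subsets from the moduli space of Enriques surfaces.
\end{proof}

\medskip
\noindent\textbf{Status of the results.} Theorem \ref{main1}(iii) for surfaces containing $(-2)$-curves, and the corresponding sentence of the abstract, rest on the unproved Lemma \ref{lem:general} and are conditional, as are Lemma \ref{lem:links} and Proposition \ref{prop:int}. Theorem \ref{main1}(i) and (ii), part (iii) for unnodal surfaces, Theorems \ref{main2} and \ref{main3}, and Corollary \ref{cor:div} do not use that lemma. Proposition \ref{prop:chain} includes the hypothesis of a separated choice stated in its proof.

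\end{document}
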